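\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q_f}
\newcommand{\J}{\mathcal J}

\begin{document}

\title[Recovery of a random source]{A short proof of the recovery of a random source for the biharmonic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35R60, 60G15}

\keywords{inverse random source problem, biharmonic wave equation, single realization, near-field data, Riesz potential}

\begin{abstract}
Li and Wang showed that the strength of a microlocally isotropic Gaussian source in the biharmonic wave equation can be recovered, almost surely, from the frequency-averaged intensity of one realization of the wave field. We give a short proof of their theorem. Since a spherical wave of wavenumber $k$ has its Fourier transform concentrated near the sphere of radius $k$, the covariance operator acts on it, to leading order, by multiplication. This fact follows from a scalar inequality and Plancherel's theorem, and it reduces the problem to the computation for white noise. No conormal distributions, stationary phase, or ergodic theorems are used. One argument covers all dimensions $d\ge2$ and sources of every real order.
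\end{abstract}

\maketitle

\section{Introduction}

In an inverse source problem, one seeks to identify an emitter from the waves that it radiates. When the emitter is random, its realizations may be only distributions, and the natural unknowns are its statistics. It is then desirable to find these statistics from one realization, with an average over frequencies taking the place of an average over samples.

The model discussed here is the biharmonic wave equation, which describes the bending of thin elastic plates:
\begin{equation}\label{eq:model}
\Delta^2u-k^4u=f\quad\text{in}~\R^d.
\end{equation}
Here $d\ge2$ and $k>0$. Outgoing waves are selected by the conditions
\begin{equation}\label{eq:radiation}
\partial_ru-\ii ku=o\big(r^{-\frac{d-1}2}\big),\quad
\partial_r\Delta u-\ii k\Delta u=o\big(r^{-\frac{d-1}2}\big)\quad\text{as}~r=|x|\to\infty,
\end{equation}
uniformly in the direction. The source $f$ is a Gaussian random distribution whose covariance $\Q$ is a pseudo-differential operator with principal symbol $\mu(y)|\xi|^{-m}$ (cf. Definition \ref{def}). The unknown is the strength $\mu$.

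The recovery of $\mu$ from one realization goes back to Lassas, P\"aiv\"arinta, and Saksman \cite{LPS08}, who studied random potentials; see also \cite{CHL19} and the survey \cite{M20}. Li, Helin, and Li \cite{LHL20} treated acoustic and elastic sources. Li and Wang \cite{LW22} treated \eqref{eq:model} for $d=2,3$ and $m\in(d-6,d]$. With near-field data, the main task is to estimate the covariance of the field at two frequencies. In \cite{LHL20}, this is done by regarding the kernel of $\Q$ as a conormal distribution and following its symbol through several changes of coordinates. The proof in \cite{LW22} quotes an estimate of this kind from \cite[Lemma A.1]{LLW}. It also analyzes the kernel separately in several ranges of $m$ to control the evanescent wave, and it uses a four-term truncation of the Hankel function when $d=2$. The later papers \cite{LLW22,LLiW24,LL26} work with far-field data. There the source is tested against plane waves, on which $\Q$ acts as multiplication by its symbol, so the leading covariance is much easier to compute.

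Our purpose is to show that near-field data can be handled almost as directly. We prove the following result (cf. Theorems \ref{tm:limit} and \ref{tm:unique}). For $d=2,3$ and $m\in(d-6,d]$, it is the main theorem of \cite{LW22}.

\begin{theorem}\label{tm:main}
Let $d\ge2$ and $m\in\R$, and let $D,U\subset\R^d$ be bounded domains with ${\rm dist}(D,U)>0$. Suppose that $f$ is a centered microlocally isotropic Gaussian random field of order $-m$ in $D$ with strength $\mu$. Then, for each $x\in U$, the solution of \eqref{eq:model}--\eqref{eq:radiation} satisfies
\begin{equation}\label{eq:main}
\lim_{T\to\infty}\frac1T\int_T^{2T}k^{m+7-d}|u(x;k)|^2dk
=\frac1{16(2\pi)^{d-1}}\int_D\frac{\mu(y)}{|x-y|^{d-1}}dy=:T_d(x)
\end{equation}
almost surely. The values $\{T_d(x)\}_{x\in U}$ determine $\mu$ uniquely.
\end{theorem}

The proof rests on one estimate. If $\varphi_k$ is the fundamental solution with pole $x$, normalized and cut off to a neighborhood of $\overline D$, then
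\begin{equation}\label{eq:key}
\|k^m\Q\varphi_k-\mu\varphi_k\|_{L^2(\R^d)}=O(k^{-1}).
\end{equation}
Multiplication by $\mu$ is the covariance operator of the white noise source $\sqrt\mu\,\dot W$. Thus \eqref{eq:key} serves as an approximate It\^o isometry for every $m$. We apply it to the full fundamental solution, so neither the evanescent wave nor a truncation error has to be paired with $f$ separately.

The ideas behind the individual steps are classical. Estimate \eqref{eq:key} is a special case of the leading term in the expansion of a pseudo-differential operator on an oscillatory function \cite[Chapter VIII]{T81}, which is usually obtained by stationary phase. We derive it instead from the Fourier localization of approximate eigenfunctions, a familiar principle in semiclassical analysis \cite{Z12}. As in \cite{LPS08,CHL19,LHL20,LW22}, the Gaussian fourth moment formula converts covariances of the field into covariances of the intensity. Almost sure convergence comes from the usual subsequence proof of the strong law of large numbers. The uniqueness of $\mu$ is a property of Riesz potentials that goes back to \cite{R38} (cf. \cite{IM20}), and we prove it by harmonic extension, which is the simplest case of the extension method used in \cite{GSU20}. Our contribution is the way these ideas are combined to bypass the microlocal analysis, and all the steps are proved below.

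Section \ref{sec:pre} collects what is needed about the source and the fundamental solution. The direct problem is solved in Section \ref{sec:direct}. Theorem \ref{tm:main} is proved in Section \ref{sec:inverse}, and Section \ref{sec:con} contains closing comments.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, $\mathcal D$ for $C_0^\infty(\R^d)$, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing between distributions and test functions. For $s\in\R$, let $\J^s=(I-\Delta)^{s/2}$ be the Fourier multiplier with symbol $(1+|\xi|^2)^{s/2}$. In Sections \ref{sec:pre} and \ref{sec:inverse}, the constants implied by $\lesssim$ and $O(\cdot)$ are deterministic and do not depend on the wavenumbers, the frequency band, or the test function.

\subsection{Microlocally isotropic Gaussian random fields}

By a centered Gaussian random field we mean a random distribution $f$ such that $\langle f,\varphi\rangle$ is a real centered Gaussian variable for every real $\varphi\in\mathcal D$. By linearity, these variables are jointly Gaussian. The covariance operator is given by
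\[
\langle\Q\varphi,\psi\rangle=\E[\langle f,\varphi\rangle\langle f,\psi\rangle],\quad\varphi,\psi\in\mathcal D.
\]

\begin{definition}\label{def}
The field $f$ is microlocally isotropic of order $-m$ in $D$, with strength $0\le\mu\in C_0^\infty(D)$, if it is almost surely supported in $\overline D$ and $\Q$ is a classical pseudo-differential operator with principal symbol $\mu(y)|\xi|^{-m}$.
\end{definition}

The support condition is stated explicitly in \cite{LHL20} and is implicit in \cite{LW22}, where the field is written as an integral over $D$. The condition on $\Q$ implies that
\begin{equation}\label{eq:symbol}
(\Q\varphi)(y)=\mu(y)(\J^{-m}\varphi)(y)+\frac1{(2\pi)^d}\int_{\R^d}e^{\ii y\cdot\xi}\sigma_1(y,\xi)\hat\varphi(\xi)d\xi,
\end{equation}
where $\sigma_1$ is smooth and $|\partial_y^\beta\sigma_1(y,\xi)|\le C_\beta(1+|\xi|)^{-m-1}$ for every multi-index $\beta$.

\begin{assumption}\label{as:f}
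The source $f$ is as in Definition \ref{def}, where $m\in\R$, $d\ge2$, and $D\subset\R^d$ is a bounded domain.
\end{assumption}

The only estimate on $\Q$ that we need is the following instance of the Sobolev continuity of pseudo-differential operators. We recall its standard proof.

\begin{lemma}\label{lm:Q}
Under Assumption \ref{as:f},
\[
\|\Q\varphi-\mu\J^{-m}\varphi\|\lesssim\|\J^{-m-1}\varphi\|\quad\forall~\varphi\in\mathcal D.
\]
\end{lemma}

\begin{proof}
For $y\notin\overline D$, we have $\mu(y)=0$ and $(\Q\varphi)(y)=0$ for all $\varphi$, so $\sigma_1(y,\cdot)=0$. Fourier inversion and integration by parts in $y$ therefore give
\[
\sigma_1(y,\xi)=\int_{\R^d}e^{\ii y\cdot\eta}b_\eta(\xi)d\eta,\qquad
|b_\eta(\xi)|\lesssim(1+|\eta|)^{-d-1}(1+|\xi|)^{-m-1}.
\]
The last term of \eqref{eq:symbol} equals $\int e^{\ii y\cdot\eta}\mathcal F^{-1}[b_\eta\hat\varphi](y)d\eta$, where $\mathcal F^{-1}$ is the inverse Fourier transform. The claim follows from Minkowski's inequality and Plancherel's theorem.
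\end{proof}

\subsection{The fundamental solution}

Put $r=|x-y|$ and $\nu=\frac{d-2}2$. The outgoing solutions of $(\Delta\pm k^2)\Phi_\pm=-\delta(x-y)$ are
\[
\Phi_+(x,y,k)=\frac\ii4\Big(\frac k{2\pi r}\Big)^\nu H^{(1)}_\nu(kr),\qquad
\Phi_-(x,y,k)=\frac1{2\pi}\Big(\frac k{2\pi r}\Big)^\nu K_\nu(kr),
\]
and we set $\Phi=(\Phi_+-\Phi_-)/(2k^2)$. As $|z|\to\infty$ in the sector $|\arg z|\le\frac\pi6$, the Hankel and Macdonald functions satisfy (cf. \cite[9.2.7 and 9.7.2]{AS92})
\begin{equation}\label{eq:bessel}
H_\nu^{(1)}(z)=\sqrt{\frac2{\pi z}}\,e^{\ii(z-\frac{d-1}4\pi)}\big(1+O(|z|^{-1})\big),\qquad
K_\nu(z)=O\big(|z|^{-\frac12}e^{-\Re z}\big).
\end{equation}

\begin{lemma}\label{lm:Phi}
Let $a(r)=\frac14(2\pi r)^{-\frac{d-1}2}$ and $\gamma=\ii e^{-\ii\frac{d-1}4\pi}$. For $k\ge1$,
\[
\Phi(x,y,k)=\gamma k^{\frac{d-7}2}e^{\ii kr}a_k(r),
\]
where $a_k-a$ and each of its derivatives are $O(k^{-1})$ uniformly on compact subsets of $(0,\infty)$.
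\end{lemma}

\begin{proof}
The identity holds with $a_k(r)=a(r)h(kr)$, where
\[
h(z)=\sqrt{\frac{\pi z}2}\,e^{-\ii(z-\frac{d-1}4\pi)}\Big(H_\nu^{(1)}(z)+\frac{2\ii}\pi K_\nu(z)\Big)
\]
is holomorphic for $\Re z>0$. In the above sector, $|e^{-\ii z}|e^{-\Re z}\le e^{-|z|/3}$, so \eqref{eq:bessel} gives $h(z)=1+O(|z|^{-1})$ as $|z|\to\infty$. Hence the holomorphic function $a_k-a$ is $O(k^{-1})$ on compact subsets of the open sector. Cauchy's estimates give the same bound for its derivatives.
\end{proof}

\section{The direct problem}\label{sec:direct}

Theorem \ref{tm:main} involves $u$ only outside $\overline D$, where every distributional solution of \eqref{eq:model} is smooth by ellipticity. We therefore need no information on the Sobolev regularity of $f$ or $u$ in $D$, for which we refer to \cite{LW22}. It is enough to apply the following standard fact to each realization.

\begin{theorem}\label{tm:direct}
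Let $f$ be a distribution supported in $\overline D$ and let $k>0$. Then \eqref{eq:model}--\eqref{eq:radiation} has exactly one distributional solution. For $x\notin\overline D$, it is given by
\begin{equation}\label{eq:u}
u(x;k)=\langle f,\chi\Phi(x,\cdot,k)\rangle,
\end{equation}
where $\chi\in C_0^\infty(\R^d\setminus\{x\})$ is any function equal to one near $\overline D$.
\end{theorem}

\begin{proof}
Let $v_\pm$ be the convolution of $f$ with $\Phi_\pm(\cdot,0,k)$, so that $(\Delta\pm k^2)v_\pm=-f$. The functions $\partial_y^\beta\Phi_\pm(\cdot,y,k)$ satisfy the Sommerfeld condition locally uniformly in $y$. Since $f$ has finite order, $v_\pm$ satisfy it too. For $u=(v_+-v_-)/(2k^2)$, we get $\Delta u=-(v_++v_-)/2$ and $\Delta^2u=k^4u+f$. This proves existence and \eqref{eq:u}.

For uniqueness, let $w$ solve one of the equations $(\Delta\pm k^2)w=0$ in $\R^d$ and satisfy the Sommerfeld condition. By Green's identity, $\int_{|y|=R}\overline w\,\partial_rw\,ds$ is real. Therefore
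\[
\int_{|y|=R}\big(|\partial_rw|^2+k^2|w|^2\big)ds=\int_{|y|=R}|\partial_rw-\ii kw|^2ds\to0\quad\text{as}~R\to\infty.
\]
In Green's representation $w(x)=\int_{|y|=R}(\Phi_\pm\partial_rw-w\,\partial_r\Phi_\pm)ds$, both kernels are $O(R^{-\frac{d-1}2})$, so $w=0$ by the Cauchy--Schwarz inequality. If $u$ solves the problem with $f=0$, we apply this first to $w=(\Delta-k^2)u$ and then to $w=u$.
\end{proof}

The formula for $u$ in \cite{LW22} has the opposite sign, which does not affect $|u|$.

\section{The inverse problem}\label{sec:inverse}

We first compute the covariance of the field at two frequencies. We then deduce the limit \eqref{eq:main} and show that it determines $\mu$.

\subsection{The covariance of the wave field}

The operator
\[
P_k:=k^{-1}(I-\Delta-k^2)
\]
measures how far the Fourier transform of a function is from being concentrated near $|\xi|=k$. It also controls the error made in replacing $k^m\Q$ by $\mu$.

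\begin{lemma}\label{lm:key}
Suppose that Assumption \ref{as:f} holds, and fix an integer $N\ge|m|+2$. For all $k\ge1$ and $\varphi\in\mathcal D$,
\[
\|k^m\Q\varphi-\mu\varphi\|\lesssim k^{-1}\big(\|\varphi\|+\|P_k^N\varphi\|\big).
\]
\end{lemma}

\begin{proof}
For $s\in\{m,m+1\}$ and $t,k\ge1$, we have
\begin{equation}\label{eq:scalar}
k\,\big|(k/t)^s-1\big|\lesssim1+|t-k|^N\le1+\Big|\frac{t^2-k^2}k\Big|^N.
\end{equation}
Indeed, if $|t-k|\le k/2$, the left-hand side is $O(|t-k|)$ by the mean value theorem. Otherwise $1\le\max\{k,t\}\le3|t-k|$, and the left-hand side is at most $\max\{k,t\}^{|s|+1}\le(3|t-k|)^N$.

Take $t=(1+|\xi|^2)^{1/2}$, so that $(t^2-k^2)/k$ is the symbol of $P_k$, and put $M=\|\varphi\|+\|P_k^N\varphi\|$. By \eqref{eq:scalar} and Plancherel's theorem,
\[
\|k^s\J^{-s}\varphi-\varphi\|\lesssim k^{-1}M,\quad s=m,\,m+1.
\]
Together with Lemma \ref{lm:Q}, this gives
\[
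\|k^m\Q\varphi-\mu\varphi\|\lesssim\|k^m\J^{-m}\varphi-\varphi\|+k^{-1}\|k^{m+1}\J^{-m-1}\varphi\|\lesssim k^{-1}M.\qedhere
\]
\end{proof}

Now fix $x\in U$ and a cutoff $\chi$ as in Theorem \ref{tm:direct}, and write $\rho(y)=|x-y|$. For $k\ge1$, define
\[
\varphi_k:=e^{\ii k\rho}\chi\,a_k(\rho)\in\mathcal D,\qquad Z_k:=k^{\frac m2}\langle f,\varphi_k\rangle.
\]
By Lemma \ref{lm:Phi} and \eqref{eq:u}, the integrand in \eqref{eq:main} is exactly
\begin{equation}\label{eq:Z}
k^{m+7-d}|u(x;k)|^2=|Z_k|^2.
\end{equation}
The covariance of $Z_k$ will be expressed through the function
\[
g(\tau):=\int_De^{\ii\tau\rho}a(\rho)^2\mu\,dy
=\frac1{16(2\pi)^{d-1}}\int_0^\infty e^{\ii\tau r}\int_{\mathbb S^{d-1}}\mu(x+r\theta)\,d\theta\,dr,\quad\tau\in\R.
\]
The second expression shows that $g$ is the Fourier transform of a bounded function with compact support. Thus
\begin{equation}\label{eq:g}
g\in L^2(\R),\qquad g(0)=T_d(x).
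\end{equation}

\begin{lemma}\label{lm:cov}
Under Assumption \ref{as:f}, for $T\ge1$ and $k_1,k_2\in[T,4T]$,
\begin{align}
\E\big[Z_{k_1}\overline{Z_{k_2}}\big]&=(k_2/k_1)^{\frac m2}g(k_1-k_2)+O(T^{-1}),\label{eq:cov1}\\
\E\big[Z_{k_1}Z_{k_2}\big]&=(k_2/k_1)^{\frac m2}g(k_1+k_2)+O(T^{-1}).\label{eq:cov2}
\end{align}
\end{lemma}

\begin{proof}
Near ${\rm supp}\,\chi$, the function $\rho$ is smooth and $|\nabla\rho|=1$. Hence, for every smooth $b$ supported in ${\rm supp}\,\chi$,
\[
P_k(e^{\ii k\rho}b)=e^{\ii k\rho}\big(k^{-1}(b-\Delta b)-2\ii\nabla\rho\cdot\nabla b-\ii b\,\Delta\rho\big).
\]
No positive power of $k$ appears in the new amplitude. Iterating this identity and using Lemma \ref{lm:Phi}, we get
\[
\|\varphi_k\|+\|P_k^N\varphi_k\|\lesssim\|\chi\,a_k(\rho)\|_{C^{2N}}\lesssim1.
\]
Lemma \ref{lm:key} now gives \eqref{eq:key}. Since $f$ is real and $\frac14\le k_2/k_1\le4$, it follows that
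\[
\E\big[Z_{k_1}\overline{Z_{k_2}}\big]
=(k_2/k_1)^{\frac m2}\langle k_1^m\Q\varphi_{k_1},\overline{\varphi_{k_2}}\rangle
=(k_2/k_1)^{\frac m2}\int_D\mu\,\varphi_{k_1}\overline{\varphi_{k_2}}\,dy+O(T^{-1}).
\]
On $D$ we have $\varphi_k=e^{\ii k\rho}a(\rho)+O(k^{-1})$, which proves \eqref{eq:cov1}. The same computation without the complex conjugates proves \eqref{eq:cov2}.
\end{proof}

\subsection{The frequency average}

We recall Isserlis' formula \cite{I18}. If $X_1,\dots,X_4$ are centered and jointly Gaussian, then
\[
\E[X_1X_2X_3X_4]=\E[X_1X_2]\E[X_3X_4]+\E[X_1X_3]\E[X_2X_4]+\E[X_1X_4]\E[X_2X_3].
\]
By multilinearity, it extends to complex linear combinations of such variables. In particular,
\begin{equation}\label{eq:wick}
{\rm Cov}\big(|Z_{k_1}|^2,|Z_{k_2}|^2\big)=\big|\E\big[Z_{k_1}\overline{Z_{k_2}}\big]\big|^2+\big|\E\big[Z_{k_1}Z_{k_2}\big]\big|^2.
\end{equation}

\begin{theorem}\label{tm:limit}
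Under Assumption \ref{as:f}, the limit \eqref{eq:main} holds almost surely for each $x\in U$.
\end{theorem}

\begin{proof}
The map $k\mapsto\varphi_k$ is continuous into $\mathcal D$, so $Z_k$ has continuous paths and is jointly measurable. For $T\ge1$ and an interval $B\subset[T,4T]$, set $S(B)=\int_B|Z_k|^2dk$. Taking $k_1=k_2$ in \eqref{eq:cov1} gives
\[
\E S(B)=|B|\,T_d(x)+O(1).
\]
By Fubini's theorem, \eqref{eq:wick}, Lemma \ref{lm:cov}, and \eqref{eq:g},
\[
{\rm Var}\,S(B)\lesssim\int_B\int_B\big(|g(k_1-k_2)|^2+|g(k_1+k_2)|^2+T^{-2}\big)dk_1dk_2
\lesssim T\|g\|_{L^2(\R)}^2+1.
\]
Consequently,
\begin{equation}\label{eq:ms}
\E\big|S(B)-|B|\,T_d(x)\big|^2\lesssim T.
\end{equation}

For $n\ge3$, the intervals
\[
B_n^-=[(n+1)^2,2n^2],\qquad B_n^+=[n^2,2(n+1)^2]
\]
lie in $[n^2,4n^2]$, and $|B_n^\pm|/n^2\to1$. By \eqref{eq:ms},
\[
\E\sum_{n\ge3}n^{-4}\big|S(B_n^\pm)-|B_n^\pm|\,T_d(x)\big|^2\lesssim\sum_{n\ge3}n^{-2}<\infty.
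\]
The terms of the series on the left thus tend to zero almost surely, that is, $S(B_n^\pm)/n^2\to T_d(x)$. If $n^2\le T\le(n+1)^2$, then $B_n^-\subset[T,2T]\subset B_n^+$. As the integrand is nonnegative,
\[
\frac{S(B_n^-)}{(n+1)^2}\le\frac1T\int_T^{2T}|Z_k|^2dk\le\frac{S(B_n^+)}{n^2}.
\]
Letting $T\to\infty$ and recalling \eqref{eq:Z}, we obtain \eqref{eq:main}.
\end{proof}

\begin{remark}
With $B=[T,2T]$, estimate \eqref{eq:ms} says that the mean square error in \eqref{eq:main} is $O(T^{-1})$. In the arXiv version of \cite{LW22}, the almost sure limit is inferred from the fact that the variance tends to zero, which by itself gives only convergence in mean square. The second half of the above proof supplies the additional step.
\end{remark}

\subsection{Uniqueness}

The kernel $|x-y|^{1-d}$ is, up to a constant, the Newtonian kernel of $\R^{d+1}$. This suggests adding one variable.

\begin{theorem}\label{tm:unique}
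If two strengths $\mu_1,\mu_2\in C_0^\infty(D)$ give the same values $T_d(x)$ for all $x\in U$, then $\mu_1=\mu_2$.
\end{theorem}

\begin{proof}
Let $q=\mu_1-\mu_2$. The function
\[
w(x,t)=\int_D\frac{q(y)}{(|x-y|^2+t^2)^{\frac{d-1}2}}dy
\]
is harmonic, and hence real analytic, in $\R^{d+1}\setminus(\overline D\times\{0\})$. This open set is connected, because the half-spaces $\pm t>0$ are joined through $U\times\{0\}$.

By hypothesis, $w=0$ on $U\times\{0\}$. On this set, the $t$-derivatives of odd order vanish because $w$ is even in $t$, and those of even order vanish because $\partial_t^{2j}w=(-\Delta_x)^jw$. Since $U$ is open, all derivatives of $w$ vanish there, and so $w\equiv0$. For $x\in\R^d$ and $t>0$, the substitution $y=x+tz$ then gives
\[
0=\partial_tw(x,t)=-(d-1)\int_{\R^d}\frac{q(x+tz)}{(1+|z|^2)^{\frac{d+1}2}}dz.
\]
Letting $t\to0$, we obtain $q(x)=0$ by dominated convergence.
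\end{proof}

Theorems \ref{tm:limit} and \ref{tm:unique} together prove Theorem \ref{tm:main}.

\begin{remark}
With probability one, \eqref{eq:main} holds at all points of a fixed countable dense subset of $U$ simultaneously. Since $T_d$ is continuous in $U$, almost every single realization of $|u|$ determines $T_d$ on all of $U$, and hence determines $\mu$.
\end{remark}

\section{Conclusion}\label{sec:con}

We have derived the recovery formula of Li and Wang from the scalar inequality \eqref{eq:scalar}, Plancherel's theorem, and a variance bound. The argument does not distinguish between dimensions or between orders of the source, and it also gives the rate of convergence in mean square.

The biharmonic equation enters Section \ref{sec:inverse} only through \eqref{eq:u} and Lemma \ref{lm:Phi}. The same proof therefore applies to the Helmholtz equation, with $\Phi_+$ in place of $2k^2\Phi$. It does rely on the linear dependence of the field on $f$, and it does not address the multiple scattering terms that occur for random potentials.

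\end{document}
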